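\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{obs}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Emb}{\mathrm{Emb}(\mathcal{A})}
\newcommand{\htop}{h_{\mathrm{top}}}
\DeclareMathOperator{\supp}{supp}

\title{Rotation sets and entropy of dissipative annular attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the rotation set of an area contracting $C^{1+\alpha}$ embedding of the annulus has at most countably many components, and that it is countable when the entropy vanishes. No irreducibility, transitivity or twist condition is assumed.

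We deduce that, on any compact family of such maps, the entropy is bounded below by a positive function of the Lebesgue measure of the rotation set. In particular, Birkhoff attractors with a large rotation interval and arbitrarily small entropy do not exist under uniform dissipation and uniform smoothness.
\end{abstract}

\maketitle

\section{Introduction}

A periodically forced oscillator with friction and one angular variable gives rise, after one period, to a map of the annulus that contracts area. Birkhoff \cite{Bi} discovered that the attractor of such a map can contain orbits turning at different speeds, and these attractors have since served as a basic model of dissipative chaos (see \cite{LC}).

Two invariants describe them. The \emph{rotation set} collects the asymptotic angular speeds of the orbits, and the \emph{topological entropy} measures their complexity. The first is much easier to observe, so one would like to know how much it says about the second. This paper shows that, for smooth dissipative maps, the measure of the rotation set controls the entropy from below.

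\subsection{Presentation of the results}

For degree one maps of the circle, the rotation interval gives a lower bound for the entropy \cite{ALMM}. For torus homeomorphisms, a rotation set with interior does the same \cite{LM,Kw}. In the annulus there is no such general principle: an integrable twist map has an interval of rotation numbers and zero entropy.

Passeggi, Potrie and Sambarino \cite{PPS} recovered half of the principle. They proved that the entropy is positive if the attractor is a \emph{circloid}, that is, a minimal essential annular continuum, and carries two rotation numbers. They proved the same for Birkhoff attractors of dissipative twist maps. They also showed that the other half fails: in both settings the rotation interval can contain $[0,1]$ while the entropy is as small as one wishes. They left open the possibility that a lower bound holds within suitable families \cite[\S1.3]{PPS}.

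Later criteria for positive entropy are due to Le Calvez and Tal \cite{LT1,LT2} and to Passeggi and Tal \cite{PT}. Like those of \cite{PPS}, they require something that links the two rotational behaviors, such as a circloid, a region of instability, or orbits and curves visiting prescribed neighborhoods. In another direction, Crovisier and Pujals \cite{CP} introduced the \emph{strongly} (now \emph{mildly}) \emph{dissipative} maps, whose stable manifolds are assumed to leave the trapping region. For these maps one-dimensional arguments are available \cite{CPT}. A result on the entropy of transitive, strongly dissipative annular attractors, announced by Crovisier, Kocsard, Koropecki and Pujals, is reported in \cite{PPS}.

We assume only smoothness and contraction of area, and obtain the following.
\begin{itemize}
\item The link between different rotational behaviors need not be assumed. Once there are uncountably many rotation numbers, dissipation creates it, and the entropy is positive (Theorem A).
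\item A lower bound in terms of the size of the rotation set holds in every compact family of dissipative maps, and even in a $C^0$-neighborhood of the family (Theorem B). It applies to Birkhoff attractors (Theorem C), and so answers the question left in \cite{PPS}.
\end{itemize}

\subsection{Precise statements}

Let $\cA=(\R/\mathbb{Z})\times[0,1]$, with universal covering $\pi:\tA=\R\times[0,1]\to\cA$. Denote by $\Emb$ the set of injective continuous maps $f:\cA\to\mathrm{int}(\cA)$ that preserve orientation and are homotopic to the identity. We give it the uniform distance. The \emph{rotation set} of a lift $F$ of $f$ is
$$\rho(F)=\Big\{\lim_{n\to+\infty}\tfrac1n\,\mathrm{pr}_1\big(F^n(z)-z\big)\ :\ z\in\tA \text{ and the limit exists}\Big\}.$$
It is compact, and it is realized on the attractor $\bigcap_{n\ge0}f^n(\cA)$ (Theorem \ref{t.handel}). It need not be an interval. Changing the lift translates it by an integer.

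We call $f\in\Emb$ \emph{dissipative} if it is of class $C^{1+\alpha}$ for some $\alpha>0$ and $0<\det Df<1$ everywhere.

\begin{thmA}
Let $f$ be dissipative and let $F$ be a lift of $f$.
\begin{enumerate}
\item The set $\rho(F)$ has at most countably many connected components.
\item If $\rho(F)$ is uncountable, then $f$ has a transverse homoclinic point. In particular, the entropy is bounded below by a positive constant on a neighborhood of $f$ in $\Emb$.
\end{enumerate}
\end{thmA}

Thus a Cantor set is never the rotation set of a dissipative map. The next result is the quantitative counterpart of (2).

\begin{thmB}
Let $\cF\subset\Emb$ be a compact set of dissipative maps. For every $\ell>0$ there are $\eta>0$ and $c>0$ with the following property. Let $g\in\Emb$ be at distance less than $\eta$ from $\cF$, and let $G$ be a lift of $g$. If the $\eta$-neighborhood of $\rho(G)$ has Lebesgue measure at least $\ell$, then
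$$\htop(g)\ge c.$$
\end{thmB}

The basic example of a compact family is the following. Given $\alpha\in(0,1]$, $M>1$ and $b<1$, let $\cD(\alpha,M,b)$ be the set of $f\in\Emb$ such that
$$\|f\|_{C^{1+\alpha}}\le M,\qquad \det Df\le b,\qquad d(f(\cA),\partial\cA)\ge 1/M,$$
and such that $f^{-1}$ is $M$-Lipschitz on $f(\cA)$. This set is compact by the Arzel\`a--Ascoli theorem.

\begin{thmC}
For all $\alpha,M,b$ as above and every $\ell>0$, there are $\eta,c>0$ such that a map $f\in\cD(\alpha,M,b)$ satisfies $\htop(f)\ge c$ in each of the following cases:
\begin{enumerate}
\item $f$ has an invariant circloid, for instance a Birkhoff attractor, whose rotation interval has length at least $\ell$;
\item some chain transitive compact invariant set carries two ergodic measures whose rotation numbers differ by at least $\ell$;
\item the rotation numbers of the periodic orbits are $\eta$-dense in an interval of length $\ell$.
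\end{enumerate}
\end{thmC}

By (1), any sequence of maps as in \cite[Theorems B and D]{PPS}, with entropy tending to zero, must leave every $\cD(\alpha,M,b)$. The maps built there do so because they approach an area preserving twist. By (3), a sufficiently rich \emph{finite} collection of coexisting resonances already forces chaos.

\begin{obs}
The theorems apply to $\ddot x+\gamma\dot x=g(t,x)$, where $\gamma>0$ and $g$ is smooth, $T$-periodic in $t$ and $1$-periodic in $x$. The time $T$ map has Jacobian $e^{-\gamma T}$ and sends $\{|\dot x|\le K\}$ into its interior for large $K$. It need not be a twist map.

The measure of $\rho(F)$ cannot be replaced by the length of its convex hull. A damped pendulum with constant torque can have both an equilibrium and a rotating limit cycle, and its entropy is zero.
\end{obs}

\begin{obs}
The constants $\eta$ and $c$ come from a compactness argument and are not explicit. We also do not decide whether the rotation set of a dissipative map with zero entropy must be finite.
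\end{obs}

\subsection{The techniques}

Among uncountably many ergodic measures, some pairs look almost the same locally. We show that two such measures are connected in both directions, without any perturbation. A theorem of Le Calvez and Tal then gives positive entropy if their rotation numbers differ. Obtaining countability from separability is familiar from Pesin's spectral decomposition, and for hyperbolic measures the connection is the usual heteroclinic one.

The difficulty lies with measures that have a zero Lyapunov exponent. They have stable curves, but no unstable ones. As in \cite{CP}, we would like to use a stable curve as a barrier. Without mild dissipation, however, a path may simply go around its end.

The new step is Theorem \ref{t.criterion}. Suppose a forward invariant connected set comes close to a stable curve from both sides. Join the two sides by a short segment, closing a loop. If the set goes around the stable curve, then after iteration the loop surrounds half of a stable curve. The area inside the loop has become very small, so the set now comes much closer from both sides. The distance is squared at each repetition, and the set ends up accumulating on the whole support of the measure.

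\subsection{Organization of the paper}

Section \ref{s.prelim} gathers the known results we need and draws some consequences from them. Theorem A is proved in Section \ref{s.A}, and Theorems B and C in Section \ref{s.B}.

\section{General preliminaries}\label{s.prelim}

Measures are invariant Borel probability measures. The rotation number $\rho(\mu)$ of a measure $\mu$ is the integral of the displacement $\mathrm{pr}_1(F(z)-z)$, viewed as a function on $\cA$.

Every $f\in\Emb$ extends to a homeomorphism of a larger closed annulus, isotopic to the identity, in such a way that every interior forward orbit enters $\cA$. The new boundary circles can be given any rotation number, and we give them that of some ergodic measure of $f$. The extension then has the same rotation set and the same entropy as $f$. The results on homeomorphisms quoted below are applied to this extension or to its interior.

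\subsection{Rotation sets and chain transitive sets}

A compact invariant set $K$ is \emph{chain transitive} if, for every $\delta>0$, any point of $K$ can be joined to any other by a $\delta$-pseudo-orbit in $K$. Supports of ergodic measures and chain recurrence classes are chain transitive. We write $I(K)$ for the set of rotation numbers of the measures supported in $K$. It is a compact interval whose endpoints are attained by ergodic measures.

\begin{thm}[Handel \cite{H}]\label{t.handel}
For $f\in\Emb$, the set $\rho(F)$ is compact and equals the set of rotation numbers of the ergodic measures.
\end{thm}

\begin{thm}[Franks \cite{F}]\label{t.franks}
Let $f\in\Emb$ and let $\mu,\nu$ be ergodic measures supported in the same chain transitive set. Then every rational number in $[\rho(\mu),\rho(\nu)]$ is the rotation number of a periodic orbit.
\end{thm}

\begin{lemma}\label{l.usc}
Let $f\in\Emb$, with lift $F$.
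\begin{enumerate}
\item If $K$ is chain transitive, then $I(K)\subset\rho(F)$.
\item If $g_n\to f$ in $\Emb$, with lifts $G_n\to F$, then every neighborhood of $\rho(F)$ contains $\rho(G_n)$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The endpoints of $I(K)$ belong to $\rho(F)$, and so do its rational points by Theorem \ref{t.franks}. Since $\rho(F)$ is closed, (1) follows.

The sets $\rho(G_n)$ are uniformly bounded. So for (2) it suffices to show that any limit $r$ of points $r_n\in\rho(G_n)$, along a subsequence, belongs to $\rho(F)$. Choose a $g_n$-ergodic measure $\mu_n$ with rotation number $r_n$. Passing to a further subsequence, $\mu_n$ converges to an $f$-invariant measure $\mu$, and $\supp\mu_n$ converges in the Hausdorff metric to a compact set $K$. This set is invariant and chain transitive for $f$, and it contains $\supp\mu$. Hence $r=\rho(\mu)\in I(K)\subset\rho(F)$.
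\end{proof}

\subsection{Connections and entropy}

There is a \emph{Birkhoff connection} from $z$ to $z'$ if every neighborhood of $z$ has a positive iterate meeting any given neighborhood of $z'$. Points lying on a common finite cycle of such connections form a \emph{Birkhoff recurrence class}. Each of these classes is contained in a chain recurrence class.

For ergodic measures $\mu,\nu$, write $\mu\to\nu$ if
$$\supp\nu\subset\overline{\textstyle\bigcup_{n\ge0}f^n(D)}\quad\text{for every open disk $D$ meeting }\supp\mu .$$
We say that $\mu$ and $\nu$ are \emph{related} if $\mu\to\nu$ and $\nu\to\mu$. In that case $\supp\mu\cup\supp\nu$ lies in one Birkhoff recurrence class.

Le Calvez and Tal proved that, for a homeomorphism of the open annulus which is isotopic to the identity and has no topological horseshoe, the rotation number is constant on each Birkhoff recurrence class. We use only the following special case.

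\begin{thm}[Le Calvez--Tal \cite{LT2}]\label{t.lt}
If $f\in\Emb$ has zero entropy, then related ergodic measures have the same rotation number.
\end{thm}

\begin{thm}[Katok \cite{K}]\label{t.katok}
A $C^{1+\alpha}$ surface diffeomorphism with positive entropy has a hyperbolic periodic point with a transverse homoclinic point.
\end{thm}

In that situation some power of the map has a Smale horseshoe. The crossing of rectangles that defines the horseshoe survives $C^0$-small perturbations. Therefore the entropy has a positive lower bound on a $C^0$-neighborhood of the map \cite{KY}.

\subsection{Pesin charts}\label{ss.pesin}

From here until the end of Section \ref{s.A}, $f$ is a fixed dissipative map. Put
$$\kappa=-\log\max\det Df>0,\qquad \theta=e^{-\kappa/2},\qquad \eps=\min\{\kappa/200,\ 1-\theta,\ 10^{-3}\}.$$
Then $f^k(\cA)$ has area at most $e^{-\kappa k}$.

Our references for Pesin theory are \cite{BP,KM}. Let $\nu$ be a non-atomic ergodic measure. Its two Lyapunov exponents have sum at most $-\kappa$. They are not both negative, since otherwise $\nu$ would be carried by a periodic sink. So the smaller exponent is at most $-\kappa$, and the larger one is nonnegative. We call $\nu$ \emph{hyperbolic} if the larger exponent is positive, and \emph{neutral} if it is zero. A point is \emph{generic} for $\nu$ if its empirical measures converge to $\nu$.

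\begin{lemma}\label{l.charts}
Let $\nu$ be neutral. For $\nu$-almost every $x$, with lift $\tilde x$, there are numbers $r_n\in(0,\eps)$ and $C^1$ diffeomorphisms $\Phi_n:\R^2\to\R^2$, $n\ge0$, with $\Phi_n(0)=F^n(\tilde x)$ and the following properties. Write $Q_n=[-r_n,r_n]^2$.
\begin{enumerate}
\item We have $r_{n+1}\ge e^{-\eps}r_n$, $\Phi_n(Q_n)\subset\tA$, $\|D\Phi_n\|\le1$ and $|\det D\Phi_n|\ge r_n^2$.
\item If $(u,v)\in Q_n$ and $(u',v')=\Phi_{n+1}^{-1}\circ F\circ\Phi_n(u,v)$, then $u'$ has the sign of $u$, and
$$|u'|\le e^{\eps}|u|,\qquad |v'|\le\theta|v|+\eps|u|.$$
\end{enumerate}
Moreover, $r_0$ and $\Phi_0$ depend measurably on $x$.
\end{lemma}

\begin{proof}
These are the usual Lyapunov charts, with the stable manifold straightened. Fix $\eps_1>0$ much smaller than $\eps$. Pesin theory gives radii $r_n$ with $r_{n+1}\ge e^{-\eps_1}r_n$, and affine charts $\Psi_n$ centered at $F^n(\tilde x)$ with $\|D\Psi_n\|\le1/2$ and $\|D\Psi_n^{-1}\|\le1/r_n$. On $[-2r_n,2r_n]^2$, the derivative of $\Psi_{n+1}^{-1}\circ F\circ\Psi_n$ is $\eps_1$-close to a matrix $\mathrm{diag}(a_n,d_n)$ with
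$$e^{-\eps_1}\le|a_n|\le e^{\eps_1},\qquad |d_n|\le e^{-\kappa+\eps_1}.$$
Changing signs in the charts, we may assume $a_n>0$.

The local stable manifolds form a forward invariant family of $C^1$ graphs $u=\gamma_n(v)$ through the origin, whose slopes are as small as we wish if $\eps_1$ is small. Extend $\gamma_n$ to $\R$ with small slope, and set $\Phi_n(u,v)=\Psi_n(u+\gamma_n(v),v)$. This gives (1). In the new coordinates $u'=0$ when $u=0$, and the derivative is still as close as we wish to $\mathrm{diag}(a_n,d_n)$. This gives (2).
\end{proof}

By (2), the forward orbit of any point of $\Phi_n(\{0\}\times[-r_n,r_n])$ is asymptotic to that of $F^n(\tilde x)$. The two \emph{sides} of the stable curve at $x$ are the open sets
$$O^\pm(x)=\pi\circ\Phi_0\big(\{(u,v):\ 0<\pm u<r_0^2,\ |v|<r_0/2\}\big).$$

\begin{lemma}\label{l.sides}
If $\nu$ is neutral, then for $\nu$-almost every $x$ both $O^+(x)$ and $O^-(x)$ meet $\supp\nu$.
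\end{lemma}

\begin{proof}
Suppose that $O^+(x)$ misses $\supp\nu$ for all $x$ in a set $E$ of positive measure; the other side is treated in the same way. We may assume that $E\subset\supp\nu$ consists of recurrent, non-periodic points. By Lusin's theorem we may also assume that $r_0$ and $\Phi_0$ vary continuously on $E$, the latter in the $C^1$ topology on compact sets.

Choose $x_0\in E$ such that every neighborhood of $x_0$ meets $E$ in positive measure, and work in the chart of $x_0$. Let $N$ be a small neighborhood of $x_0$. For $x\in E\cap N$, the stable curve of $x$ contains a graph over $|v|\le r_0(x_0)/4$, and every point of $N$ to the right of this graph belongs to $O^+(x)$.

Take $x,x'\in E\cap N$. If their graphs were disjoint, we would have $x'\in O^+(x)$ or $x\in O^+(x')$, which is excluded. So the graphs meet, and $x$ and $x'$ are forward asymptotic. By Poincar\'e recurrence we can choose $x'=f^q(x)$ with $q\ge1$. Then $d(f^j(x),f^{j+q}(x))\to0$. Since $x$ is recurrent, $f^q(x)=x$, a contradiction.
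\end{proof}

\section{Dissipative attractors and entropy}\label{s.A}

\subsection{A criterion for producing connections}

The following statement is the core of the paper. It is proved in \S\ref{ss.proof}.

\begin{thm}\label{t.criterion}
Let $\nu$ be a neutral measure, and let $x$ be a generic point for $\nu$ that has charts as in Lemma \ref{l.charts}. Let $Z\subset\cA$ be such that $f(Z)\subset Z$ and $\pi^{-1}(Z)$ is path connected. If $Z$ meets both $O^+(x)$ and $O^-(x)$, then $\supp\nu\subset\overline Z$.
\end{thm}

The sets to which we apply it come from a standard argument (compare the essential points of \cite{KT}).

\begin{lemma}\label{l.connected}
Let $\mu$ be an ergodic measure with irrational rotation number. Let $D\subset\mathrm{int}(\cA)$ be a round open disk meeting $\supp\mu$, and let $Z=\bigcup_{n\ge0}f^n(D)$. Then $\mu(Z)=1$ and $\pi^{-1}(Z)$ is path connected.
\end{lemma}

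\begin{proof}
Since $\mu(D)>0$, ergodicity gives $\mu(Z)=1$. Let $Z_i$ be the component of the open set $Z$ that contains $f^i(D)$. By recurrence $f^q(D)\cap D\ne\emptyset$ for some $q\ge1$. Hence $Z$ has finitely many components, and $f(Z_i)\subset Z_{i+1}$ permutes them cyclically.

Suppose that every loop in $Z_0$ is contractible in $\cA$. Then each component $\widetilde Z_0$ of $\pi^{-1}(Z_0)$ contains exactly one lift $\widetilde D$ of $D$, and $F^q(\widetilde Z_0)\subset\widetilde Z_0+(p,0)$ for some integer $p$. Take $y\in D$ which is generic for $\mu$ and returns to $D$ infinitely often under $f^q$, and let $\tilde y$ be its lift in $\widetilde D$. At the return times $qj$ we have $F^{qj}(\tilde y)\in\widetilde D+(pj,0)$. So $\rho(\mu)=p/q$, a contradiction.

Thus $Z_0$ contains an essential simple closed curve, and therefore so does every $Z_i$. Disjoint connected sets with this property are linearly ordered from bottom to top, and $f$ preserves the order. An order preserving permutation of a finite set is trivial, so $Z=Z_0$. Since $Z$ is open, connected, and contains a generator of the fundamental group of $\cA$, its preimage is path connected.
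\end{proof}

\subsection{A first reduction}

We now prove Theorem A, assuming Theorem \ref{t.criterion}.

\begin{prop}\label{p.countable}
The ergodic measures with irrational rotation number can be divided into countably many families, in each of which any two measures are related.
\end{prop}

\begin{proof}
We use the following observation. Suppose that each measure $\nu$ in some collection is assigned a point $s(\nu)$ of a separable metric space and a number $\delta(\nu)>0$. Then the collection splits into countably many families within which
\begin{equation}\label{e.close}
d(s(\mu),s(\nu))<\min\{\delta(\mu),\delta(\nu)\}.
\end{equation}
Indeed, for each $j\ge 1$ it suffices to group the measures with $\delta(\nu)>1/j$ according to a countable cover by sets of diameter less than $1/j$.

An ergodic measure with irrational rotation number is non-atomic, so it is either neutral or hyperbolic.

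\emph{Neutral measures.} Let $s(\nu)=\supp\nu$, a point in the space of nonempty compact subsets of $\cA$ with the Hausdorff metric. By Lemma \ref{l.sides}, there is a generic point $x$ with charts such that $\supp\nu$ meets both open sets $O^\pm(x)$. Choose $\delta(\nu)$ so that every compact set within $\delta(\nu)$ of $\supp\nu$ also meets both.

Let $\mu,\nu$ satisfy \eqref{e.close}, and let $D$ be an open disk meeting $\supp\mu$. Shrinking $D$, we may assume that Lemma \ref{l.connected} applies. Then $Z=\bigcup_{n\ge0}f^n(D)$ has full $\mu$-measure. Both sets $O^\pm(x)$ meet $\supp\mu$, so both meet $Z$. Theorem \ref{t.criterion} gives $\supp\nu\subset\overline Z$. Hence $\mu\to\nu$, and by symmetry $\nu\to\mu$.

\emph{Hyperbolic measures.} Choose a point that is generic for $\nu$ under both $f$ and $f^{-1}$, and at which Pesin's local stable and unstable manifolds exist. These are compact $C^1$ arcs $\sigma^s_\nu$ and $\sigma^u_\nu$, which cross transversely at that point. Let $s(\nu)=(\sigma^s_\nu,\sigma^u_\nu)$, a point in the separable space of pairs of parametrized $C^1$ arcs. By transversality, we can choose $\delta(\nu)$ so that \eqref{e.close} implies $\sigma^u_\mu\cap\sigma^s_\nu\ne\emptyset$.

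Let $D$ be an open disk meeting $\supp\mu$. The backward iterates of $\sigma^u_\mu$ shrink and follow a generic orbit, so one of them lies in $D$. Thus the forward orbit of $D$ contains a point of $\sigma^s_\nu$, whose $\omega$-limit set contains $\supp\nu$. Again $\mu\to\nu$, and by symmetry $\nu\to\mu$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Within each family of Proposition \ref{p.countable}, all supports lie in one chain recurrence class. Let $K_1,K_2,\dots$ be these classes. By Theorem \ref{t.handel} and Lemma \ref{l.usc}(1),
$$\rho(F)=\big(\rho(F)\cap\mathbb{Q}\big)\cup\bigcup_i I(K_i).$$
This is a countable union of connected sets, which proves (1).

If $\htop(f)=0$, Theorem \ref{t.lt} shows that each family has a single rotation number. By Theorem \ref{t.handel}, $\rho(F)$ is then countable. So an uncountable rotation set forces positive entropy, and (2) follows from Theorem \ref{t.katok} and the comment after it.
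\end{proof}

\subsection{Proof of Theorem \ref{t.criterion}}\label{ss.proof}

Put $\widetilde Z=\pi^{-1}(Z)$. It is path connected and $F(\widetilde Z)\subset\widetilde Z$.

If $\widetilde Z$ meets one of the curves $\Phi_n(\{0\}\times[-r_n,r_n])$, then $Z$ contains a forward orbit asymptotic to the orbit of the generic point $f^n(x)$, and we are done. From now on we assume that $\widetilde Z$ meets none of these curves.

Say that $\widetilde Z$ is \emph{$w$-close at time $n$} if $0<w\le r_n^2$ and $\widetilde Z$ contains two points $\Phi_n(u_-,v_-)$ and $\Phi_n(u_+,v_+)$ with
$$-w\le u_-<0<u_+\le w,\qquad |v_\pm|\le r_n/2 .$$
By hypothesis, $\widetilde Z$ is $r_0^2$-close at time $0$.

\begin{lemma}\label{l.square}
Suppose that $\widetilde Z$ is $w$-close at time $n$, and let
$$k=\Big\lceil \frac{8}{\kappa}\log\frac1w\Big\rceil .$$
Then:
\begin{enumerate}
\item $d\big(F^{n+i}(\tilde x),\widetilde Z\big)\le3w^{0.9}$ for $k/2\le i\le k$;
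\item $\widetilde Z$ is $w^2$-close at time $n+k$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: a short segment stays in the charts.} We have $w<\eps^2\le10^{-6}$ and $\eps\le\kappa/200$. Hence
$$e^{\eps k}\le e^{\eps}w^{-1/25}\le w^{-0.1}.$$
Together with $r_n\ge w^{0.5}$, this gives, for $0\le i\le k$,
\begin{equation}\label{e.radii}
r_{n+i}\ge w^{0.6},\qquad w^{0.9}\le r_{n+i}/50 .
\end{equation}

Let $J$ be the straight segment joining $(u_-,v_-)$ to $(u_+,v_+)$. For a point of $J$, let $(u_i,v_i)$ be the coordinates of its $i$-th iterate in the chart $\Phi_{n+i}$. We claim that, for $0\le i\le k$,
\begin{equation}\label{e.orbit}
|u_i|\le e^{\eps i}w\le w^{0.9},\qquad |v_i|\le\theta^i r_n/2+w^{0.9}.
\end{equation}
This holds for $i=0$. Suppose it holds for some $i<k$. Since $\theta\le e^{-\eps}$, we have $\theta^ir_n\le r_{n+i}$, so \eqref{e.radii} shows that $(u_i,v_i)\in Q_{n+i}$. Lemma \ref{l.charts}(2) and the inequality $\theta+\eps\le1$ then give \eqref{e.orbit} for $i+1$. The same lemma shows that the sign of $u_i$ does not depend on $i$.

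For $i\ge k/2$ we have $\theta^i\le e^{-\kappa k/4}\le w^2$, and so
\begin{equation}\label{e.small}
|u_i|\le w^{0.9},\qquad |v_i|\le 2w^{0.9}.
\end{equation}
Applied to an endpoint of $J$, this proves (1), because $\Phi_{n+i}$ is $1$-Lipschitz.

\smallskip
\emph{Step 2: a loop.} Write $m=n+k$ and $r=r_m$. Choose a path $P$ in $\widetilde Z$ from $\Phi_n(u_+,v_+)$ to $\Phi_n(u_-,v_-)$, and define
$$\gamma=\Phi_m^{-1}\circ F^k\circ\Phi_n(J),\qquad \Gamma=\Phi_m^{-1}\circ F^k(P).$$
These two paths form a loop $L$ in $\R^2$. The path $\Gamma$ may be very long, but it lies in $\Phi_m^{-1}(\widetilde Z)$. By \eqref{e.radii} and \eqref{e.small}, the path $\gamma$ lies in the square $[-r/8,r/8]^2$. It starts in $\{u<0\}$ and ends in $\{u>0\}$.

The segment $\{0\}\times[-r/2,r/2]$ is disjoint from $\Gamma$, and its algebraic intersection number with $\gamma$ is $\pm1$. So the winding numbers of $L$ around its two endpoints differ. Reflecting the picture if necessary, we may assume that $L$ has nonzero winding number around $(0,r/2)$.

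The loop $\Phi_m(L)$ lies in $F^k(\tA)$, which is simply connected because it is homeomorphic to $\tA$. Therefore
\begin{equation}\label{e.inside}
\Phi_m(z)\in F^k(\tA)\quad\text{whenever $L$ has nonzero winding number around $z$.}
\end{equation}

\smallskip
\emph{Step 3: the area inside the loop.} Consider the rectangles
$$R^-=[-w^2,0]\times[r/4,r/2],\qquad R^+=[0,w^2]\times[r/4,r/2].$$
Both lie in $Q_m$, contain $(0,r/2)$, and are disjoint from $\gamma$.

Suppose that $\Gamma$ misses one of them, say $R$. Then $R$ is connected and disjoint from $L$, so $L$ has nonzero winding number around each of its points. By \eqref{e.inside},
$$\pi\circ\Phi_m(R)\subset f^k(\cA).$$
The set $\Phi_m(R)$ has diameter less than $1$, so $\pi$ is injective on it. By Lemma \ref{l.charts}(1) and \eqref{e.radii}, the area of its projection is at least
$$r^2\cdot w^2\cdot\frac r4\ \ge\ \frac{w^{3.8}}4\ >\ w^8\ \ge\ e^{-\kappa k}.$$
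This exceeds the area of $f^k(\cA)$, a contradiction.

So $\Gamma$ meets both $R^-$ and $R^+$, and it does so at points with $u\ne0$. Since $w^2\le w^{1.2}\le r_m^2$, this proves (2).
\end{proof}

To finish, set $w_0=r_0^2$ and $\tau=(8/\kappa)\log(1/w_0)$. Define
$$w_j=w_0^{2^j},\qquad k_j=\lceil 2^j\tau\rceil,\qquad n_j=k_0+\dots+k_{j-1}.$$
By induction, Lemma \ref{l.square} shows that $\widetilde Z$ is $w_j$-close at time $n_j$ for every $j$. It also shows that
$$d(f^t(x),Z)\le3w_j^{0.9}\quad\text{for all integers } t\in T_j=[n_j+k_j/2,\ n_j+k_j].$$
The endpoints of $T_j$ tend to infinity, and their ratio tends to $4/3$. Let $U$ be an open set meeting $\supp\nu$. Choose an open set $U'\subset U$ with $\nu(U')>0$ and $\nu(\partial U')=0$. Since $x$ is generic, the proportion of times $t\in T_j$ with $f^t(x)\in U'$ tends to $\nu(U')$. So for all large $j$, some point of $U$ is within $3w_j^{0.9}$ of $Z$. As $w_j\to0$, the set $\overline U$ meets $\overline Z$. Since $U$ was arbitrary, $\supp\nu\subset\overline Z$. \qed

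\section{Entropy versus size of the rotation set}\label{s.B}

Theorem A places no condition on the topology of the attractor. This is what allows us to pass to limits, where irreducibility may be lost. We write $N_\delta(X)$ for the $\delta$-neighborhood of a set $X\subset\R$, and $|X|$ for its Lebesgue measure.

\subsection{Proof of Theorem B}

Suppose that the statement fails for some $\ell>0$. Then there are maps $g_n\in\Emb$, with lifts $G_n$, such that
$$d(g_n,\cF)<1/n,\qquad \htop(g_n)<1/n,\qquad |N_{1/n}(\rho(G_n))|\ge\ell .$$
By compactness we may assume that $g_n\to f\in\cF$. After changing the lifts by integer translations, we may also assume that $G_n\to F$.

The entropy has no positive lower bound on any neighborhood of $f$. By Theorem A(2), the compact set $\rho(F)$ is countable, and so it has measure zero. Choose $\delta>0$ with $|N_{2\delta}(\rho(F))|<\ell$. By Lemma \ref{l.usc}(2), for large $n$ we have
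$$N_{1/n}(\rho(G_n))\subset N_{2\delta}(\rho(F)),$$
which is a contradiction. \qed

\subsection{Proof of Theorem C}

Take $\eta$ and $c$ from Theorem B for $\cF=\cD(\alpha,M,b)$. It suffices to check in each case that $|N_\eta(\rho(F))|\ge\ell$.

In case (3) this is immediate. In case (2), $\rho(F)$ contains an interval of length $\ell$ by Lemma \ref{l.usc}(1). In case (1) we use the realization theorem of Koropecki and Passeggi \cite{KP}, stated also in \cite[\S3.3]{PPS}: if the rotation interval of an invariant circloid is non-trivial, then each of its rational points is the rotation number of a periodic orbit. Since $\rho(F)$ is closed, it contains the whole interval. \qed

\begin{obs}
Taking $\cF=\{f\}$ in Theorem B gives a stability property. Let $f$ be dissipative with zero entropy, and let $g\to f$ in $\Emb$. Then $|\rho(G)|\to0$, as the proof above shows. In particular, the rotation interval of a Birkhoff attractor cannot jump to a definite length at such a map.
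\end{obs}

\begin{thebibliography}{ALMM}

\bibitem[ALMM]{ALMM} Ll. Alsed\`a, J. Llibre, F. Ma\~nosas, M. Misiurewicz, \emph{Lower bounds of the topological entropy for continuous maps of the circle of degree one}, Nonlinearity 1 (1988).

\bibitem[BP]{BP} L. Barreira, Ya. Pesin, \emph{Nonuniform hyperbolicity}, Cambridge University Press, 2007.

\bibitem[Bi]{Bi} G. D. Birkhoff, \emph{Sur quelques courbes ferm\'ees remarquables}, Bull. Soc. Math. France 60 (1932).

\bibitem[CP]{CP} S. Crovisier, E. Pujals, \emph{Strongly dissipative surface diffeomorphisms}, Comment. Math. Helv. 93 (2018).

\bibitem[CPT]{CPT} S. Crovisier, E. Pujals, C. Tresser, \emph{Mildly dissipative diffeomorphisms of the disk with zero entropy}, Acta Math. 232 (2024).

\bibitem[F]{F} J. Franks, \emph{Recurrence and fixed points of surface homeomorphisms}, Ergodic Theory Dynam. Systems 8* (1988).

\bibitem[H]{H} M. Handel, \emph{The rotation set of a homeomorphism of the annulus is closed}, Comm. Math. Phys. 127 (1990).

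\bibitem[K]{K} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES 51 (1980).

\bibitem[KM]{KM} A. Katok, L. Mendoza, \emph{Dynamical systems with nonuniformly hyperbolic behavior}, supplement to A. Katok, B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[KY]{KY} J. Kennedy, J. A. Yorke, \emph{Topological horseshoes}, Trans. Amer. Math. Soc. 353 (2001).

\bibitem[KP]{KP} A. Koropecki, A. Passeggi, \emph{A Poincar\'e--Bendixson theorem for translation lines and applications to prime ends}, Comment. Math. Helv. 94 (2019).

\bibitem[KT]{KT} A. Koropecki, F. A. Tal, \emph{Strictly toral dynamics}, Invent. Math. 196 (2014).

\bibitem[Kw]{Kw} J. Kwapisz, \emph{An estimate of entropy for toroidal chaos}, Ergodic Theory Dynam. Systems 13 (1993).

\bibitem[LC]{LC} P. Le Calvez, \emph{Propri\'et\'es des attracteurs de Birkhoff}, Ergodic Theory Dynam. Systems 8 (1988).

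\bibitem[LT1]{LT1} P. Le Calvez, F. A. Tal, \emph{Forcing theory for transverse trajectories of surface homeomorphisms}, Invent. Math. 212 (2018).

\bibitem[LT2]{LT2} P. Le Calvez, F. A. Tal, \emph{Topological horseshoes for surface homeomorphisms}, Duke Math. J. 171 (2022).

\bibitem[LM]{LM} J. Llibre, R. S. MacKay, \emph{Rotation vectors and entropy for homeomorphisms of the torus isotopic to the identity}, Ergodic Theory Dynam. Systems 11 (1991).

\bibitem[PPS]{PPS} A. Passeggi, R. Potrie, M. Sambarino, \emph{Rotation intervals and entropy on attracting annular continua}, Geom. Topol. 22 (2018); arXiv:1511.04434.

\bibitem[PT]{PT} A. Passeggi, F. A. Tal, \emph{Conditions implying annular chaos}, arXiv:2305.02963.

\end{thebibliography}

\end{document}
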